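\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathcal A}
\newcommand{\PP}{\mathcal P}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\height}{\operatorname{ht}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\gp}{\langle\gamma,\gamma'\rangle}
\newcommand{\sumodd}{\sum_{\mathrm{odd}}}
\newcommand{\sumev}{\sum_{\mathrm{even}}}
\title{Frenkel's bound for $A_1^{++}$ from Peterson's recursion\\[0.3em]
\large A proof without a computer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
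We give a new proof that every root $\alpha$ of the hyperbolic Kac--Moody
algebra $A_1^{++}$ satisfies $\dim g_\alpha\le p(1-(\alpha,\alpha)/2)$.
The known proof, due to Legros, uses a computer to treat a region of more than
$10^{10}$ roots. Ours compares Peterson's recursion for $A_1^{++}$ with the
same recursion for Niemann's algebra $\mathcal G_{23}$, in which $A_1^{++}$
commutes with a copy of $\mathfrak{sl}_2$. One lattice-point estimate turns
the comparison into inequalities in a single variable, which can be checked
on a pocket calculator.
\end{abstract}

\paragraph*{Disclosure}
This paper was written by an AI system, and neither the argument nor the
arithmetic has been machine-checked. Every numerical claim is a value of an
explicit function or a look-up in the table of $p(N)$ for $N\le180$.

\tableofcontents

\section{Introduction}
No closed formula is known for the root multiplicities of any hyperbolic
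Kac--Moody algebra. Guided by the no-ghost theorem, Frenkel \cite{F85}
conjectured that for a symmetric hyperbolic algebra of rank $r$ the
multiplicity of $\alpha$ is at most the number of partitions of
$1-(\alpha,\alpha)/2$ in $r-2$ colours. This fails for $E_{10}$ \cite{KMW}.
We treat the algebra $g=A_1^{++}$, with simple roots
$\alpha_{-1},\alpha_0,\alpha_1$ and Cartan matrix
\[
 \bigl((\alpha_i,\alpha_j)\bigr)=\begin{pmatrix}2&-1&0\\-1&2&-2\\0&-2&2\end{pmatrix}.
\]
The coefficient of $\alpha_{-1}$ in a root is its level.

Feingold and Frenkel \cite{FF} found the multiplicities at levels one and two.
Niemann \cite{Niemann}, following Borcherds \cite{Bor92}, placed $g$ inside a
generalized Kac--Moody algebra $\mathcal G_{23}$ of known multiplicities.
These are coefficients of $1/\eta(\tau)\eta(23\tau)$, whose asymptotics were
studied by Kim and Lee \cite{KL}. They exceed $p(N)$ from $N=23$ on, eventually
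by a factor exponential in $\sqrt N$, so they do not give Frenkel's bound.
See \cite{CFL} for a survey.

The conjecture for $g$ was proved in September 2026 by Legros \cite{Legros}.
He bounds deep roots by a free Lie algebra, and roots of level at least $1000$
by parabolic homology and a zero-free region certified in interval arithmetic.
About $2.7\times10^{10}$ roots remain. They are handled by computer, about
$2.5\times10^7$ of them by exact calculation. We reprove his theorem.

\begin{theorem}[Frenkel's inequality for $A_1^{++}$]\label{thm:main}
Every root $\alpha$ of $g$ satisfies
$\dim g_\alpha\le p\bigl(1-(\alpha,\alpha)/2\bigr)$.
\end{theorem}

At a Weyl-reduced root, Peterson's recursion has nonnegative coefficients, so
its solution lies below every supersolution. The recursion for
$\mathcal G_{23}$ has one more variable, an angle $w$ in a group $SU(2)$
commuting with $g$. Averaging over $SU(2)$, averaging over $w$, and setting
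$w=\pi/2$ give three near-solutions of the recursion for $g$, and we compare
these with $p$ term by term. The room needed comes from the
half-integer spins, which are absent from $g$, and for large norm from the fact
that the twisted trace at $w=\pi/2$ grows more slowly than $p$.

\begin{proposition}\label{prop:steps}
Let $\beta$ be a reduced root of level $\ell$, and let
$n=-(\beta,\beta)/2>0$. The bound holds at $\beta$ in each of the following
cases.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.5em]
\item (Section \ref{sec:low}) $\ell\le2$.
\item (Section \ref{sec:niemann}) $n\le44$.
\item (Section \ref{sec:invariant}) $\ell\ge3$ and $45\le n\le225$.
\item (Section \ref{sec:twisted}) $\ell\ge3$, $n\ge225$, and the bound holds
for all positive roots of smaller height.
\end{enumerate}
\end{proposition}

The theorem follows by Weyl reduction and induction on height. The proof uses
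no homology and locates no zeroes. No individual root is examined, and the
case-by-case checking consists of the twelve columns of
Tables \ref{tab:small} and \ref{tab:middle}.

No result of \cite{Legros} is assumed, but two ideas are taken from it: the
level-two comparison of Section \ref{sec:low}, and the use of the
inequalities of \cite{BPRZ}. The embedding of $g$ in $\mathcal G_{23}$ is
Niemann's. Applying the Laplace operator to a denominator identity is the
usual derivation of Peterson's recursion, and is also a standard tool for
products of singular weight \cite{WW}. We have not seen the commuting
$\mathfrak{sl}_2$ used for this problem before.

\section{Root geometry, Weyl reduction, and the recursion}\label{sec:geometry}
\subsection{Basic definitions}
Write $\gamma=(\ell,b,s)$ for
$\ell\alpha_{-1}+(\ell+b)\alpha_0+(\ell+b+s)\alpha_1$. The root lattice is
$Q=\Z^3$ and its dual is $Q^*=\Z^2\times\frac12\Z$. We call the vectors of $Q$
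\emph{even} and those of $Q^*\setminus Q$ \emph{odd}. Put
\[
 \gp=-(\gamma,\gamma')=\ell b'+\ell'b-2ss',\qquad
 n(\gamma)=\ell b-s^2,\qquad t(\gamma)=\sqrt{\max(n(\gamma),0)}.
\]
The height is $\height\gamma=3\ell+2b+s=\ip\rho\gamma$, where
$\rho=(2,3,-\frac12)$. Let $m(\gamma)=\dim g_\gamma$.

The roots are the nonzero $\gamma\in Q$ with $n(\gamma)\ge-1$
\cite[\S5.10]{Kac}. Real roots have multiplicity $1=p(0)$. Null roots are
conjugate to multiples of $\delta=(0,1,0)$ and have multiplicity $1=p(1)$.
Reflections that lower the height take any other positive root to a
\emph{reduced} one, meaning one with $0\le-2s\le\ell\le b$.

From now on $\beta=(\ell,b,s)$ is reduced, and
\[
 n=n(\beta)>0,\qquad t=\sqrt n,\qquad N=n+1,\qquad L=2n+2\height\beta .
\]
Then $3\ell^2\le4n$ and $b\ge t$. Since $2b+s\le2n/\ell$, we have
$L\le2n+6\ell+4n/\ell$, and hence
\begin{equation}\label{eq:L}
 L\le\tfrac{10}3n+18\qquad(\ell\ge3,\ n\ge45).
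\end{equation}

\subsection{Peterson's recursion}
Let $\PP$ consist of the nonzero vectors of $Q^*$ in the closed forward cone,
together with the positive integer multiples of positive real roots. A
\emph{decomposition} is an ordered pair $\gamma,\gamma'\in\PP$ with
$\gamma+\gamma'=\beta$. Its two members have the same parity. The symbols
$\sumev$ and $\sumodd$ denote sums over decompositions.

\begin{lemma}\label{lem:decomp}
Every decomposition has $\gp\ge0$ and $t(\gamma)+t(\gamma')\le t$.
\end{lemma}
\begin{proof}
If both vectors are in the cone, this is the reversed Cauchy--Schwarz
inequality. If $\gamma=j\alpha$ with $\alpha$ a positive real root, then
$\ip\alpha\beta\ge0$, and we have $\gp=j\ip\alpha\beta+2j^2$ and
$n(\gamma')=n-j\ip\alpha\beta-j^2$.
\end{proof}

For even $\gamma\in\PP$ put
\[
 c_\gamma=\sum_{\gamma/d\in Q}\frac{m(\gamma/d)}d,\qquad
 \hat c_\gamma=\sum_{\gamma/d\in Q}\frac{p(1+n(\gamma/d))}d,
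\]
and for any function $f$ put $B(f)=\sumev\gp f_\gamma f_{\gamma'}$.
Peterson's recursion \cite[Exercises 11.11--11.12]{Kac} says that
\begin{equation}\label{eq:peterson}
 Lc_\beta=B(c).
\end{equation}
If the theorem holds at smaller heights, then
$m(\beta)\le c_\beta\le B(\hat c)/L$ by Lemma \ref{lem:decomp}. So part (iv)
of Proposition \ref{prop:steps} follows from
\begin{equation}\label{eq:goal}
 B(\hat c)\le L\,p(N).
\end{equation}

\subsection{Facts about the partition function}
Let $\A=\pi\sqrt{2/3}$ and $\bar p(x)=e^{\A\sqrt x}/(4\sqrt3\,x)$. This
function increases on $[1,\infty)$ and is log-concave on $[3,\infty)$. By
\cite[Theorem 1.3]{BPRZ},
\begin{equation}\label{eq:BPRZ}
 \bar p(M)\Bigl(1-\frac1{2\sqrt M}\Bigr)<p(M)<\bar p(M)\qquad(M\ge1).
\end{equation}
It follows that for $M\ge1$
\begin{equation}\label{eq:shift}
 p(M+1)\ge\bar p(M),\qquad
 p(M-1)\ge\frac{e^{\A\sqrt M}}{4\sqrt3\,(\sqrt M+1)^2}.
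\end{equation}
For $M\le9$ one checks this directly. For $M\ge10$, \eqref{eq:BPRZ} reduces it
to $\frac1M+\frac1{2y-1}\le\frac\A{2y}$ with $y=\sqrt{M+1}$, and to
$\frac\A{2y}+\frac1{2y-1}\le2\operatorname{arsinh}\frac1y$ with $y=\sqrt{M-1}$.
From MacMahon's table \cite{HR} we read that $p(M+1)\ge1.1\,p(M)$ for
$1\le M\le120$, and that
\begin{equation}\label{eq:table}
 \frac{p(M-23)}{p(M)}\le0.0273,\ 0.0558,\ 0.0731,\ 0.12
 \quad\text{for}\quad M\le66,\ 100,\ 121,\ 180
\end{equation}
respectively.

\section{The low-level cases}\label{sec:low}
Let $P(q)=\sum p(M)q^M$ and $D(q)=\prod_{j\ge1}(1+q^j)$. Feingold and Frenkel
\cite[Section 4]{FF} (see also \cite[Section 3]{CFL}) proved that
$m(\beta)=p(N)$ at level one. They also proved that at level two $m(\beta)$ is
the coefficient of $x^N$ in $P(x)H(x^2)/D(x^2)$, where
\[
 H(x^2)=\frac1{2x^3}\Bigl(\prod_{j\ge1}(1+x^{2j-1})-\prod_{j\ge1}(1-x^{2j-1})-2x\Bigr).
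\]
Sorting partitions into distinct parts by their length gives
\[
 D(q)=\sum_{r\ge0}\frac{q^{2r^2+r}}{(q;q)_{2r+1}},\qquad
 H(q)=\frac1{1-q}+\sum_{r\ge1}\frac{q^{2r^2+2r-1}}{(q;q)_{2r+1}}.
\]
So $D-H=\sum_{r\ge2}q^{2r^2+r}(1-q^{r-1})/(q;q)_{2r+1}$ has nonnegative
coefficients. So does $P(x)/D(x^2)=\prod_{j\not\equiv2\,(4)}(1-x^j)^{-1}$.
Multiplying the two proves part (i).

\section{Niemann's algebra}\label{sec:niemann}
Throughout, $u=q^{23}$. Define $p_\pm$ by
\[
 P_+=\sum p_+(M)q^M=P(q)P(u),\qquad
 P_-=\sum p_-(M)q^M=P(q)\prod_{j\ge1}(1-u^{2j-1}).
\]
Thus $p_+$ counts partitions in which the multiples of $23$ come in two
colours. The $j$-th smallest part available has size at least $23j/24$.
Replacing it by $j$ and padding with ones is injective, so
\begin{equation}\label{eq:inject}
 p_+(M)\le p(\lfloor24M/23\rfloor).
\end{equation}

\begin{theorem}[Niemann {\cite[Theorem 1.7, its corollary, and Chapter 5]{Niemann}}]
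Let $\Lambda=K\oplus II_{1,1}$, where $K$ has Gram matrix
$\left(\begin{smallmatrix}4&1\\1&6\end{smallmatrix}\right)$, and let $\varpi$
be a primitive null vector of $II_{1,1}$. There is a generalized Kac--Moody
algebra $\mathcal G_{23}$ with root lattice $\Lambda$ and Weyl vector $\varpi$
in which a nonzero $r\in\Lambda$ has multiplicity $p_+(1-(r,r)/2)$, plus
$p_+(1-(r,r)/46)$ if $r\in23\Lambda^*$. A real root $r$ is simple exactly when
$(\varpi,r)=-(r,r)/2$. The imaginary simple roots are multiples of $\varpi$,
so only null vectors occur in the expansion of the denominator
$e^\varpi\prod_{r>0}(1-e^r)^{\mult r}$.
\end{theorem}

\subsection{The commuting $\mathfrak{sl}_2$}
We realize $\Lambda$ as the set of pairs $(\gamma,k)\in Q^*\times\Z$ with $k$
of the same parity as $\gamma$, with norm $(\gamma,\gamma)+\frac{23}2k^2$, and
take $\varpi=(\rho,-1)$. Indeed, this lattice has determinant $-23$, and
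$\varpi$ is null and spans a unimodular plane with $(\alpha_1,0)$. The vectors
$((1,-1,-1),0)$ and $((1,-2,1),0)$ are orthogonal to $\varpi$ and have the
Gram matrix of $K$. In this model $(\gamma,k)\in23\Lambda^*$ exactly when
$\gamma\in23Q^*$.

Since $-(\varpi,(\gamma,k))=\height\gamma+\frac{23}2k$, the roots
$(\alpha_i,0)$ and $(0,2)$ are simple. The first three generate a copy of $g$.
The last is orthogonal to them, and so generates an $\mathfrak{sl}_2$ commuting
with $g$. Its reflection changes the sign of $k$ and permutes the other
positive roots. These are therefore the roots $(\gamma,k)$ with
$\gamma\in\PP$.

The space $g_\beta$ lies in the $\mathfrak{sl}_2$-invariants, so
$m(\beta)\le\mult(\beta,0)-\mult(\beta,2)$. For $\beta\notin23Q^*$ this
difference is
\begin{equation}\label{eq:vir}
 p_+(N)-p_+(N-23)=p(N)+\sum_{j\ge2}\bigl(p(j)-p(j-1)\bigr)p(N-23j).
\end{equation}
The sum vanishes for $N\le45$. This proves part (ii).

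\subsection{Three recursions}
For $\gamma\in\PP$ put
\[
 C_{\gamma,k}=\sum_{(\gamma,k)/d\in\Lambda}\frac{\mult((\gamma,k)/d)}d,\qquad
 C_\gamma(w)=\sum_kC_{\gamma,k}e^{ikw}.
\]
We call $p_+(1+n(\gamma)-23k^2/4)$ the \emph{main term} of $C_{\gamma,k}$.
On multiples of real roots, $C_\gamma(w)=c_\gamma=\hat c_\gamma$. The same
holds for $\gamma=j\delta'$ with $\delta'$ primitive and null, unless $j=23i$,
in which case
\begin{equation}\label{eq:null}
 C_\gamma(w)=\hat c_\gamma+\sum_{d\mid i}\frac{1+2\cos2dw}d,\qquad
 \hat c_\gamma=c_\gamma=\sigma_{-1}(23i).
\end{equation}

\begin{lemma}
With dots for $d/dw$ and the sum taken over all decompositions,
\begin{equation}\label{eq:master}
 LC_\beta+\tfrac{23}2\bigl(\ddot C_\beta+2\cot w\,\dot C_\beta\bigr)
 =\sum\Bigl(\gp C_\gamma C_{\gamma'}+\tfrac{23}2\dot C_\gamma\dot C_{\gamma'}\Bigr).
\end{equation}
\end{lemma}
\begin{proof}
Put $e^{(\gamma,k)}=e^\gamma e^{ikw}$. Up to a constant, the denominator is
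$e^\rho\sin w\,\exp(-\sum C_\gamma e^\gamma)$. It is killed by
$\square+\frac{23}2\partial_w^2$, where $\square e^\gamma=2n(\gamma)e^\gamma$,
since this operator multiplies $e^r$ by $-(r,r)$. Apply the operator, divide
by the denominator, and take the coefficient of $e^\beta$.
\end{proof}

First expand $C_\gamma$ in the characters $\sin((k+1)w)/\sin w$ of $SU(2)$.
The coefficients are $c^{(k)}_\gamma=C_{\gamma,k}-C_{\gamma,k+2}$, and
$\partial_w^2+2\cot w\,\partial_w$ acts on the characters by $-k(k+2)$.
Integrating \eqref{eq:master} against Haar measure gives
\begin{equation}\label{eq:haar}
 Lc^{(0)}_\beta=B(c^{(0)})+\sum_{k\ge1}\sum
 \Bigl(\gp+\tfrac{23}2k(k+2)\Bigr)c^{(k)}_\gamma c^{(k)}_{\gamma'}.
\end{equation}
Next put $c^+_\gamma=C_{\gamma,0}$ and average \eqref{eq:master} over $w$.
The mean of $2\cot w\,\dot C_\beta$ is $-4\sum_{k>0}kC_{\beta,k}$. Dropping
nonnegative terms leaves
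\begin{equation}\label{eq:plus}
 Lc^+_\beta\ge B(c^+)+92\,C_{\beta,2}+\sumodd\bigl(2\gp+23\bigr)C_{\gamma,1}C_{\gamma',1}.
\end{equation}
Finally, at $w=\pi/2$ the function $C_\gamma$ vanishes for odd $\gamma$, and
$\dot C_\gamma$ vanishes for even $\gamma$. So at this point
\begin{equation}\label{eq:minus}
 LC_\beta+\tfrac{23}2\ddot C_\beta=B(C)+\tfrac{23}2\sumodd\dot C_\gamma\dot C_{\gamma'}.
\end{equation}
Since $P_+\cdot\sum_{j\in\Z}(-1)^ju^{j^2}=P_-$, the main terms of
$C_\gamma(\pi/2)$ add up to $p_-(1+n(\gamma))$ for even $\gamma$.

\section{The counting bound}\label{sec:count}
We need to know that many decompositions split $\beta$ into comparable parts.
Put $\nu=0$ for even decompositions and $\nu=-15/4$ for odd ones. Then
$X=n(\gamma)+\nu$ and $X'=n(\gamma')+\nu$ are integers. When both are positive,
put
\[
 r=\sqrt X+\sqrt{X'},\qquad z=4\sqrt{XX'}/r^2\in(0,1].
\]
Otherwise put $z=0$. Define the increasing functions
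\[
 \kappa_a(R)=1.489\Bigl(1-\frac{0.4}R-\frac{11}{R^2}\Bigr)\Bigl(1+\frac aR\Bigr)^{-4}.
\]

\begin{lemma}[Counting bound]\label{lem:count}
Let $\ell\ge3$ and $n\ge45$. Every decomposition with $z>0$ has
$r^2\le n+4\nu$ and $\gp\ge zn/2$. Moreover
\begin{align*}
 \Sigma_0&:=\sumev z^3\,p(X+1)\,p(X'+1)\ge\kappa_0\bigl(\sqrt{n-9/4}\bigr)\,\bar p(n-9/4),\\
 \Sigma_1&:=\sumodd z\,p(X-1)\,p(X'-1)\ge\kappa_2\bigl(\sqrt{n-21}\bigr)\,\bar p(n-21).
\end{align*}
\end{lemma}
\begin{proof}
Let $\gamma=(x\ell,b_1,s_1)$ have the given parity, with $0<x<1$. Put
$\gamma'=\beta-\gamma$ and $\sigma=s_1-xs$. Then
\begin{equation}\label{eq:slice}
 (1-x)X+xX'=x(1-x)n+\nu-\sigma^2.
\end{equation}
If $X,X'>0$, this gives $r^2\le X/x+X'/(1-x)\le n+4\nu$, and therefore
$\gp=n+2\nu-r^2(1-z/2)\ge zn/2$.

For $S>0$ consider Heron's polynomial $F_S=2S(X+X')-(X-X')^2-S^2$. If $F_S>0$,
then $X,X'>0$ and $r^2>S$, and
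\begin{equation}\label{eq:heron}
 F_S=(r^2-S)\bigl(S-(1-z)r^2\bigr)\le zS(r^2-S).
\end{equation}
On the other hand, \eqref{eq:slice} gives
\[
 F_S=4S\bigl(x(1-x)(n-S)+\nu\bigr)-4S\sigma^2-\bigl(X-X'+(1-2x)S\bigr)^2 .
\]
If $y$ runs over an arithmetic progression of difference $h$ and $f$ is convex
and nondecreasing, then
\[
 h\sum f(-y^2)\ge\int f(-y^2-h^2/4)\,dy,
\]
because each chord of $-y^2$ lies above $-y^2-h^2/4$. Apply this to the sum
over $b_1$, where $X-X'$ has difference $\ell$, and then to the sum over $s_1$.
Using $\ell^2\le4n/3$ we obtain, for fixed $x$,
\[
 \sum_{b_1,s_1}(F_S)_+\ge\frac\pi{4\ell\sqrt S}\bigl(4Sx(1-x)(n-S)-Y\bigr)_+^2,
 \qquad Y=S-4S\nu+\frac n3>0.
\]
As $x$ runs over $1/\ell,\dots,(\ell-1)/\ell$ we have
$\frac1\ell\sum x^2(1-x)^2=\frac{1-\ell^{-4}}{30}\ge\frac8{243}$, and
$\frac1\ell\sum x(1-x)=\frac{1-\ell^{-2}}6$ is at most five times as large.
Cauchy--Schwarz against $x(1-x)$ now gives
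\[
 \sum_\gamma(F_S)_+\ge\frac{2\pi}{243\sqrt S}\bigl(4S(n-S)-5Y\bigr)_+^2 .
\]
Put $R^2=n+5\nu-9/4$. Then $R^2\ge5n/12$, so
$4S(n-S)-5Y\ge4(S-1)(R^2-S)$. With \eqref{eq:heron} this yields
\[
 \sum z\,(r^2-S)_+\ge\frac{32\pi}{243}\bigl(S^{1/2}-2S^{-1/2}\bigr)(R^2-S)^2
 \qquad(0<S<R^2),
\]
the case $S<1$ being trivial. For $j>3$, multiply by
$\frac j2(\frac j2-1)S^{j/2-2}$ and integrate over $S$:
\begin{equation}\label{eq:moment}
 \sum z\,r^j\ge\frac{128\pi}{243}\,R^{j+3}\frac{j(j-2)}{(j^2-1)(j+3)}
 \Bigl(1-\frac{2(j+3)}{R^2(j-3)}\Bigr).
\end{equation}

By \eqref{eq:shift}, each term of $\Sigma_0$ or $\Sigma_1$ is at least
$z\Phi(r)$, where $\Phi(r)=e^{\A r}/(3(r+a)^4)$ with $a=0$ or $a=2$
respectively. Since $\log\Phi$ is convex in $\log r$, we have
$\Phi(r)\ge\Phi(R)(r/R)^j$ for $j=\A R-4R/(R+a)$. As $R^2\ge24$, this exponent
satisfies
\[
 \frac{(j^2-1)(j+3)}{j(j-2)}\le j+5+\frac{10}{j-2}\le\A R+1+\frac{15.5}R,
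 \qquad\frac{2(j+3)}{j-3}\le4.2 .
\]
Now \eqref{eq:moment} gives the lower bound $\kappa_a(R)\bar p(R^2)$, because
$\frac{128\pi}{243}\cdot\frac{4\sqrt3}{3\A}>1.489$.
\end{proof}

\section{The invariant bound}\label{sec:invariant}
In this section we improve \eqref{eq:vir} by using the terms $k=1$ of
\eqref{eq:haar}. No vector with $0<n(\gamma)\le225$ lies in $23Q^*$.

\begin{lemma}\label{lem:spin}
Let $\gamma\in\PP$ with $0<n(\gamma)\le225$, and let $k\ge1$ have the parity
of $\gamma$. Then $c^{(k)}_\gamma\ge p(1+n(\gamma)-23k^2/4)$.
\end{lemma}
\begin{proof}
Put $\mu=n(\gamma)-23(k+2)^2/4$, and write $C_{\gamma,k+2}=p_+(1+\mu)+H$. By
\eqref{eq:vir},
\[
 c^{(k)}_\gamma\ge\sum_{i=1}^{k+1}p(1+\mu+23i)-H.
\]
The term $i=k+1$ is the claimed bound, so it suffices to show that
$H\le p(1+\mu+23k)$. Now $H\le\sum\frac1dp_+(1+\mu/d^2)$, summed over the
divisors $d\ge2$ of $k+2$. If $H\ne0$, then $\mu\ge-(k+2)^2$. This forces
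$k\le4$, so $\sum1/d\le1$ and $1+\mu+23k\ge0$. If $\mu<0$ then $H\le1$. If
$\mu\ge0$ then $H\le p(\mu+24)$ by \eqref{eq:inject}.
\end{proof}

\begin{lemma}\label{lem:gap}
If $\ell\ge3$ and $45\le n\le225$, then
$L\,(c^{(0)}_\beta-c_\beta)\ge\frac12(n+69)\,\Sigma_1$.
\end{lemma}
\begin{proof}
We first check that every term of \eqref{eq:haar} with $k\ge1$ is nonnegative
when $\ell\ge2$ and $n\le225$. By Lemma \ref{lem:spin} and \eqref{eq:null}, a
negative factor $c^{(k)}_\gamma$ requires $\gamma=23i\delta'$ with $i\ge3$ and
$k\ge4$. Suppose also that $c^{(k)}_{\gamma'}\ne0$. If $\gamma'$ is null, then
$n\ge23^2$. Otherwise $(\gamma',k')$ is $d$ times a root for some $k'\ge4$.
Then $\ip{\delta'}{\gamma'}=\ip{\delta'}\beta$ is at least $\ell$ and is
divisible by $d$, so
\[
 n=n(\gamma')+\gp\ge\tfrac{23}4k'^2-d^2+69\max(2,d)\ge226 .
\]
Both cases are impossible.

Next, $c_\gamma\le c^{(0)}_\gamma$ for all even $\gamma\in\PP$ with
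$n(\gamma)\le225$. For $n(\gamma)\le0$ this follows from \eqref{eq:null}, and
at level one from \eqref{eq:vir}. In general it follows by induction on height:
both sides are Weyl invariant, and at a reduced root we subtract
\eqref{eq:peterson} from \eqref{eq:haar}.

Make the same subtraction once more, keeping the terms $k=1$. By Lemmas
\ref{lem:count} and \ref{lem:spin} they add up to at least
$\frac12(n+69)\Sigma_1$.
\end{proof}

\begin{proof}[Proof of part \textup{(iii)}]
By \eqref{eq:table}, the sum in \eqref{eq:vir} is at most $1.16\,p(n-45)$.
The terms of $C_{\beta,0}$ with $d\ge2$ add up to at most
$0.8\,\bar p(1+n/4)$. This is because $p_+(M)\le1.03\,p(M)$ for $M\le57$,
$\bar p(1+n/9)\le0.14\,\bar p(1+n/4)$, and $\sum_{d=3}^{15}1/d<1.82$. Hence
\[
 c^{(0)}_\beta\le p(N)+1.16\,p(n-45)+0.8\,\bar p(1+n/4).
\]
By \eqref{eq:L} and Lemmas \ref{lem:count} and \ref{lem:gap}, we get
$m(\beta)\le c_\beta\le p(N)$ as soon as
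\begin{equation}\label{eq:small}
 \kappa_2\bigl(\sqrt{n-21}\bigr)\ge\frac{20n+108}{3n+207}
 \Bigl(1.16\,\frac{p(n-45)}{\bar p(n-21)}+0.8\,\frac{\bar p(1+n/4)}{\bar p(n-21)}\Bigr).
\end{equation}
Let $n_1\le n\le n_2$. The left side and the first factor on the right
increase with $n$, and the last quotient decreases. The other quotient is at
most $\bar p(n_2-45)/\bar p(n_2-21)$, by log-concavity for $n\ge48$ and by
inspection for $n\le47$. Evaluating each piece at its worst endpoint gives
Table \ref{tab:small}, which proves \eqref{eq:small}.
\end{proof}

\begin{table}[ht]\centering
\begin{tabular}{@{}lcccc@{}}\toprule
$[n_1,n_2]$&$[45,60]$&$[60,120]$&$[120,190]$&$[190,225]$\\\midrule
left side $\ge$&0.174&0.320&0.607&0.759\\
right side $\le$&0.170&0.276&0.583&0.745\\\bottomrule
\end{tabular}
\caption{The two sides of \eqref{eq:small}.}\label{tab:small}
\end{table}

\section{The twisted bound}\label{sec:twisted}
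In this section $\ell\ge3$ and $t\ge15$, and we prove \eqref{eq:goal}.

\subsection{Comparison with the partition function}
For even $\gamma\in\PP$ put $c^-_\gamma=C_\gamma(\pi/2)$, with one exception.
If $\gamma=23i\delta'$ is null with $i$ odd, put
$c^-_\gamma=\hat c_\gamma=C_\gamma(\pi/2)+\sigma_{-1}(i)$. By \eqref{eq:null},
$c^\pm_\gamma\ge\hat c_\gamma$ whenever $n(\gamma)\le0$. Define
\[
 \lambda_\gamma=\log(\hat c_\gamma/c^-_\gamma),\qquad
 \phi_\gamma=\log(c^+_\gamma/\hat c_\gamma).
\]
These are approximated by the functions
\begin{align*}
 \lambda(\tau)&=0.028035\,\tau-0.335584+1.233418\,\tau^{-1}-0.956645\,\tau^{-2},\\
 \phi(\tau)&=0.055170\,\tau-\tfrac12\log\tau+0.805153-1.554837\,\tau^{-1}+0.897778\,\tau^{-2}.
\end{align*}
The decimals stand for exact constants defined in Appendix \ref{app}, where
the next two lemmas are proved.

\begin{lemma}\label{lem:compare}
Let $\gamma\in\PP$ be even, and let $\tau=t(\gamma)$.
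\begin{enumerate}[label=\textup{(\alph*)},leftmargin=2em]
\item If $\tau\ge11$, then $|\lambda_\gamma-\lambda(\tau)|\le\tau^{-3}$ and
$|\phi_\gamma-\phi(\tau)|\le\tau^{-3}$. This remains true if $\hat c_\gamma$ is
replaced by $p(\tau^2+1)$.
\item If $\tau<11$, then $\lambda_\gamma\le0.0082\,\tau$ and
$2\lambda_\gamma-\phi_\gamma\le0.0098\,\tau$.
\end{enumerate}
The upper bounds for $\lambda_\gamma$ also hold for
$\log\bigl(p(\tau^2+1)/p_-(\tau^2+1)\bigr)$.
\end{lemma}

Put $\xi=29.1/(t+0.8)$ and $h(x)=x/\sinh(\xi x)$, and define the increasing
function
\[
 \Delta(t)=46\sum_{k\ge1}h(k)+23\sum_{d\ge1\text{ odd}}h(3d)+10^{-4}t^2 .
\]

\begin{lemma}\label{lem:defect}
We have
$B(c^-)\le\bigl(L+\Delta(t)\bigr)c^-_\beta-46\sumodd p_-(X-1)\,p_-(X'-1)$.
If $t\le30$, then also $C_{\beta,2}\ge e^{-30/t}c^+_\beta$.
\end{lemma}

The series in $\Delta$ can be evaluated by Jacobi's transformation of theta
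functions. The first is $\partial_\xi\log\sum_j(-1)^je^{-\xi j^2}$, and by
Legendre's identity the second is
$\frac38\bigl(\sum_je^{-3\xi(j+1/2)^2}\bigr)^4$. Hence for $t\ge15$
\begin{equation}\label{eq:theta}
 0\le\sum_{k\ge1}h(k)-\frac{\pi^2}{4\xi^2}+\frac1{2\xi}\le2\cdot10^{-4},\qquad
 \sum_{d\text{ odd}}h(3d)\le\frac{\pi^2}{24\xi^2}.
\end{equation}

Let $\lambda^*(\tau)=0.0082\,\tau$ for $\tau\le12$, and
$\lambda^*(\tau)=\max(0.0082\,\tau,\lambda(\tau)+\tau^{-3})$ for $\tau\ge12$.
Then $\lambda^*(\tau)/\tau$ is nondecreasing, and
$\lambda^*(\tau)=\lambda(\tau)+\tau^{-3}$ for $\tau\ge15$. Since
$\lambda(\tau)+\tau^{-3}\le0.0082\,\tau$ on $[11,12]$, Lemma \ref{lem:compare}
gives
\begin{equation}\label{eq:star}
 \lambda_\gamma\le\lambda^*(t(\gamma)),\qquad
 \log\frac{p(M)}{p_-(M)}\le\lambda^*(\sqrt M),\qquad
 \log\frac{p(N)}{c^-_\beta}\ge\lambda^*(t)-2t^{-3}.
\end{equation}

\subsection{The range $15\le t\le30$}
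Here we take a weighted mean of \eqref{eq:plus} and Lemma \ref{lem:defect}.
Put $\Theta(\tau)=2\lambda(\tau)-\phi(\tau)+3\tau^{-3}$. Then
\[
 \tau\Theta'-\Theta=1.9763-\tfrac12\log\tau-8.0433\,\tau^{-1}+8.433\,\tau^{-2}-12\,\tau^{-3}.
\]
On $[11,30]$ this is concave in $\log\tau$, with endpoint values $0.106\ldots$
and $0.016\ldots$, so $\Theta(\tau)/\tau$ increases there. Also
$\Theta(15)/15>0.0098$. By Lemmas \ref{lem:decomp} and \ref{lem:compare}, every
even decomposition satisfies
$(2\lambda_\gamma-\phi_\gamma)+(2\lambda_{\gamma'}-\phi_{\gamma'})\le\Theta(t)$.
With Lemma \ref{lem:compare}(a) at $\beta$, this gives
\[
 \frac{\hat c_\gamma\hat c_{\gamma'}}{p(N)}\le e^{2/t^3}
 \Bigl(\frac{c^+_\gamma c^+_{\gamma'}}{c^+_\beta}\Bigr)^{1/3}
 \Bigl(\frac{c^-_\gamma c^-_{\gamma'}}{c^-_\beta}\Bigr)^{2/3}.
\]
By the inequality of the means,
\begin{equation}\label{eq:means}
 \frac{B(\hat c)}{p(N)}\le e^{2/t^3}
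 \Bigl(\frac13\frac{B(c^+)}{c^+_\beta}+\frac23\frac{B(c^-)}{c^-_\beta}\Bigr).
\end{equation}

Let $\varsigma(t)=\kappa_2(\sqrt{n-21})\,\bar p(n-21)/\bar p(n+1)$, so that
$\Sigma_1\ge\varsigma(t)p(N)$. The odd sum in \eqref{eq:plus} is at least
$(n+23)\Sigma_1$, so
\[
 B(c^+)/c^+_\beta\le L-92e^{-30/t}-(n+23)\,\varsigma(t)\,e^{-\phi(t)-1/t^3}.
\]
An odd decomposition with $z>0$ has $r^2\le n-15$, and so
\[
 \lambda^*(\sqrt X)+\lambda^*(\sqrt{X'})\le\frac rt\lambda^*(t)\le\lambda^*(t)-2t^{-3}.
\]
By \eqref{eq:star}, the odd sum in Lemma \ref{lem:defect} is therefore at least
$c^-_\beta\Sigma_1/p(N)$. Thus
\[
 B(c^-)/c^-_\beta\le L+\Delta(t)-46\,\varsigma(t).
\]
The bracket in \eqref{eq:means} is then at most
$L-\frac13(\Gamma(t)-2\Delta(t))$, where
\[
 \Gamma(t)=92e^{-30/t}+\varsigma(t)\Bigl(92+(t^2+23)e^{-\phi(t)-1/t^3}\Bigr).
\]
Since $e^y(1-y)\le1$, and $6L/t^3<1.4$ by \eqref{eq:L}, the inequality
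\eqref{eq:goal} follows from $\Gamma(t)\ge2\Delta(t)+1.4$.

Both sides of this increase on $[15,30]$. For $\varsigma$ this follows from
the log-concavity of $\bar p$, and for the last factor of $\Gamma$ from
$\phi'(t)<0.041<2t/(t^2+23)$. So Table \ref{tab:middle} finishes this range.

\begin{table}[ht]\centering
\begin{tabular}{@{}lcccccccc@{}}\toprule
$t_1$&15&15.8&16.9&18.4&20.3&22.6&25.3&28\\
$t_2$&15.8&16.9&18.4&20.3&22.6&25.3&28&30\\\midrule
$\Gamma(t_1)\ge$&51.5&60.4&73.6&93.3&120&156&199&244\\
$2\Delta(t_2)+1.4\le$&50.6&59.6&73.0&92.0&119&153&192&224\\\bottomrule
\end{tabular}
\caption{The inequality $\Gamma\ge2\Delta+1.4$ on the intervals $[t_1,t_2]$.}\label{tab:middle}
\end{table}

\subsection{The range $t\ge30$}
Here Lemma \ref{lem:defect} alone suffices. We claim that every even
decomposition has
\begin{equation}\label{eq:convex}
 \lambda^*(t)-\lambda^*(\tau)-\lambda^*(\tau')\ge\log(1+0.21z^2),
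 \qquad\tau=t(\gamma),\quad\tau'=t(\gamma').
\end{equation}
This is clear if $z=0$. Otherwise we may scale $\tau$ and $\tau'$ up, which
preserves $z$, until $\tau=xt$ and $\tau'=(1-x)t$, say with $x\le\frac12$. Then
$z=4x(1-x)$. Write $a_1,-a_2,a_3$ for the first three coefficients of
$\lambda$. Since $\tau'\ge15$,
\[
 \lambda^*(t)-\lambda^*(\tau')\ge a_1\tau-\frac{a_3\tau}{t\tau'}.
\]
If $\lambda^*(\tau)=0.0082\,\tau$, the left side of \eqref{eq:convex} is at
least
\[
 x\,(0.0198\,t-2.467/t)\ge0.51x\ge3.36\,x^2(1-x)^2=0.21z^2 .
\]
If not, then $\tau\ge12$ and $\lambda^*(\tau)\le a_1\tau-a_2+a_3/\tau$. The
left side is then at least $a_2-a_3/12-a_3/30>0.1916>\log1.21$. This proves
the claim.

By \eqref{eq:star} and \eqref{eq:convex},
\[
 (1+0.21z^2)\frac{\hat c_\gamma\hat c_{\gamma'}}{p(N)}
 \le e^{2/t^3}\frac{c^-_\gamma c^-_{\gamma'}}{c^-_\beta}.
\]
Multiply by $\gp$, which is at least $zn/2$, and sum. Lemma \ref{lem:defect}
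gives
\[
 \frac{B(\hat c)}{p(N)}+0.105\,n\,\frac{\Sigma_0}{p(N)}
 \le e^{2/t^3}\bigl(L+\Delta(t)\bigr).
\]
Lemma \ref{lem:count} gives
$\Sigma_0/p(N)\ge1.489\,(1-0.77/t)\,e^{-4.18/t}\ge1.489\,(1-5/t)$. From
\eqref{eq:theta} we get $\Delta(t)\le0.1454\,t^2-0.55\,t$, and then
$(e^{2/t^3}-1)(L+\Delta)\le0.24$ by \eqref{eq:L}. Therefore
\[
 L-\frac{B(\hat c)}{p(N)}\ge0.0109\,t^2-0.232\,t-0.24>0 .
\]
This proves \eqref{eq:goal}, hence part (iv) of Proposition \ref{prop:steps}
and Theorem \ref{thm:main}.

\appendix
\section{Coefficient estimates and explicit tails}\label{app}
\subsection{The exact formulas}
We use the theorem of Rademacher and Zuckerman \cite{RZ,Z}. Let
$\sum a(M)q^M$ be a weakly holomorphic form of weight $-\omega<0$ on a
congruence subgroup. Moving the cusp $h/k$ to infinity by an element of
$SL_2(\Z)$ produces finitely many polar terms $a_{h/k}(\mu)q^{-\mu}$. For
$M>0$,
\[
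 a(M)=2\pi\sum_{k\ge1}\sum_\mu A_{k,\mu}(M)\Bigl(\frac\mu M\Bigr)^{(1+\omega)/2}
 I_{1+\omega}\Bigl(\frac{4\pi\sqrt{\mu M}}k\Bigr),
\]
where $kA_{k,\mu}(M)$ is a sum over $h$ modulo $k$ of the $a_{h/k}(\mu)$, each
multiplied by a number of modulus one. The transformation law of $\eta$ gives
the following polar terms.
\begin{center}
\begin{tabular}{@{}llll@{}}\toprule
form&cusps&$\mu$&$|a_{h/k}(\mu)|$\\\midrule
$1/\eta_1$&all&$1/24$&$1$\\
$q^{-1}P_+=1/\eta_1\eta_{23}$&$23\nmid k$&$1/23$&$\sqrt{23}$\\
&$23\mid k$&$1$&$1$\\
$q^{-1}P_-=\eta_{23}/\eta_1\eta_{46}$&$\gcd(k,46)=1$&$45/1104$ and $21/1104$&$\sqrt2$\\
&$\gcd(k,46)=2$&$1/23$&$1$\\
&$\gcd(k,46)=23$&none&\\
&$46\mid k$&$1$&$1$\\\bottomrule
\end{tabular}
\end{center}
Here $\eta_j$ is $\eta$ with $q$ replaced by $q^j$.

Let $\tau\ge11$ with $\tau^2\in\Z$. Use
$I_{1+\omega}(x/y)\le y^{-1-\omega}I_{1+\omega}(x)$ for $y\ge1$ to compare all
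terms with $k\ge2$ with a Bessel function of argument $2\pi\tau/\sqrt{23}$. In
each case they add up to less than $13e^{-1.22\tau}$ times the leading term.
The term $k=1$, $\mu=21/1104$ is less than $0.69e^{-0.803\tau}$ times the
leading term. So, with relative error below $e^{-0.8\tau}$, the numbers $p$,
$p_+$ and $p_-$ at $\tau^2+1$ are
\[
 \frac{e^y(1-1/y)}{4\sqrt3\,(\tau^2+23/24)},\qquad
 \frac{2\pi}{\sqrt{23}\,\tau^2}I_2(\A_+\tau),\qquad
 \sqrt{\frac{45}{23}}\,\frac{e^{\A_-\tau}(1-1/(\A_-\tau))}{4\sqrt3\,\tau^2},
\]
where $y=\A\sqrt{\tau^2+23/24}$, $\A_+=4\pi/\sqrt{23}$ and
$\A_-=\A\sqrt{45/46}$. Expand their logarithms through order $\tau^{-2}$. With
remainders below $0.13\,\tau^{-3}$, we obtain
\begin{align*}
 \psi_0(\tau)&=\A\tau-\log(4\sqrt3\,\tau^2)+0.839262\,\tau^{-1}-1.034324\,\tau^{-2},\\
 \psi_+(\tau)&=\A_+\tau-\log(4\sqrt3\,\tau^{5/2})+0.805153-0.715575\,\tau^{-1}-0.136546\,\tau^{-2},\\
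 \psi_-(\tau)&=\A_-\tau-\log(4\sqrt3\,\tau^2)+0.335584-0.394156\,\tau^{-1}-0.077680\,\tau^{-2}.
\end{align*}
By definition $\lambda=\psi_0-\psi_-$ and $\phi=\psi_+-\psi_0$, with the exact
Taylor coefficients.

\subsection{Proof of Lemma \ref{lem:compare}}
Let $\gamma\in\PP$ have either parity, with $\tau=t(\gamma)\ge11$. Let
$E_\gamma$ be the sum over $k$ of the differences between $C_{\gamma,k}$ and
its main term. All terms that occur have $|k|\le\tau$.

A divisor $d\ge2$ is at most $1.16\tau$ and contributes for at most $0.31\tau$
values of $k$. The terms from $23\Lambda^*$ require $d\le\tau/19$, and each
such $d$ contributes for at most $0.48\tau$ values of $k$. Every multiplicity
involved is at most $p_+(1+\lfloor\tau^2/4\rfloor)$, and has weight $1/d$. By
\eqref{eq:inject} and \eqref{eq:BPRZ},
\begin{equation}\label{eq:E}
 E_\gamma\le0.1\,\tau^2\,\bar p(0.27\tau^2)\le\tfrac1{18}e^{4\tau/3}.
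\end{equation}
For even $\gamma$ this is below $\frac12e^{-0.8\tau}p_-(\tau^2+1)$, and it also
bounds $\hat c_\gamma-p(\tau^2+1)$. As $1.5e^{-0.8\tau}<0.31\tau^{-3}$, we
conclude:
\begin{equation}\label{eq:model}
 \begin{gathered}
 \log\hat c_\gamma\text{ and }\log p(\tau^2+1)\text{ are within }\tfrac12\tau^{-3}\text{ of }\psi_0(\tau),\\
 \log c^\pm_\gamma\text{ and }\log p_\pm(\tau^2+1)\text{ are within }\tfrac12\tau^{-3}\text{ of }\psi_\pm(\tau).
 \end{gathered}
\end{equation}
This proves (a).

For (b), note that $c^\pm_\gamma\ge\hat c_\gamma$ if $n(\gamma)\le18$. Let
$19\le\tau^2\le120$, $M=\tau^2+1$ and $v=p(M-23)/\hat c_\gamma$. By
\eqref{eq:table}, $v\le0.0731$ and $v\le0.00731\,\tau$. Clearly
$c^+_\gamma\ge\hat c_\gamma(1+v)$.

Now compare $c^-_\gamma$ with $\hat c_\gamma$, divisor by divisor. For $d=1$ we
have
\[
 p_-(M)\ge p(M)-p(M-23)-p(M-69)-p(M-115),
\]
and the last two terms total less than $0.0003\,p(M)$. Among the divisors
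$d\ge2$, the only loss comes from $d=2$ with $\gamma/2$ odd. It equals
$p_+((\tau^2-19)/4)\le p(M)/627$. So $c^-_\gamma\ge\hat c_\gamma(1-v-0.002)$.
Hence $\lambda_\gamma\le1.04\,(v+0.002)$ and $\phi_\gamma\ge0.965\,v$, and (b)
follows since $\tau\ge4.35$. The same estimates apply to $p(M)/p_-(M)$. \qed

\subsection{Proof of Lemma \ref{lem:defect}}
By \eqref{eq:model} and the formula for $\psi_+$, for $15\le t\le30$ we have
\[
 \log\frac{c^+_\beta}{p_+(N-23)}\le\frac{30.134}t-\frac{28.75}{t^2}+\frac{195}{t^3}\le\frac{30}t .
\]
This gives the second assertion. The first comes from \eqref{eq:minus} in four
steps.

\emph{A tangent bound.} For $-1\le M\le n-23$ we claim that
\begin{equation}\label{eq:tangent}
 p_-(M+1)\le c^-_\beta\,e^{-\xi(n-M)/23},
\end{equation}
and that the same bound holds for $c^-_\gamma$ if $n(\gamma)=M\ge1$. The
function $\psi_-(\sqrt M)$ has slope at least $\xi/23$ at $M=n$, and second
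derivative at most $-0.54\,t^{-3}$ on $[121,n]$. So there it lies below the
line of slope $\xi/23$ by at least $0.27(n-M)^2/t^3$, which exceeds the errors
in \eqref{eq:model}. At $M=121$ this margin is more than $0.86$, and
$e^{\psi_-(11)}>p(121)$. For $M\le120$ the quantities to be bounded are at most
$2p(M+1)$. The claim follows for them because $p(j+1)\ge1.1\,p(j)$ for
$1\le j\le120$ and $\xi/23<\log1.1$.

\emph{The second derivative.} The main terms of
$\frac{23}2\ddot C_\beta(\pi/2)$ add up to the coefficient of $q^N$ in
\[
 46\,P_+\sum_{j\in\Z}(-1)^{j-1}j^2u^{j^2}=46\,P_-\sum_{k\ge1}\frac{2ku^k}{1-u^{2k}}.
\]
By \eqref{eq:tangent} this is at most $46\,c^-_\beta\sum h(k)$. The other terms
contribute at most $\frac{23}2nE_\beta<4\cdot10^{-5}n\,c^-_\beta$.

\emph{The odd terms.} Let $\gamma$ be odd and $M=n(\gamma)-19/4=X-1$. The main
terms of $-\frac12\dot C_\gamma(\pi/2)$ add up to the coefficient of $q^M$ in
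\[
 P_+\sum_{j\ge0}(-1)^j(2j+1)u^{j(j+1)}=P_+\prod_{j\ge1}(1-u^{2j})^3
 =P_-\Bigl(\sum_{j\ge0}u^{j(j+1)/2}\Bigr)^2,
\]
by the identities of Jacobi and Gauss. This coefficient is at least
$p_-(M)+2p_-(M-23)$. The other terms total at most $2p_-(M-23)$ in absolute
value. Indeed, for $n(\gamma)<121$ they vanish unless $M\ge38$, and then total
at most $p(8)+1$. For larger $n(\gamma)$ they total at most
$\frac12t(\gamma)E_\gamma$, which is far smaller by \eqref{eq:E} and
\eqref{eq:star}. So $-\dot C_\gamma(\pi/2)\ge2p_-(X-1)\ge0$, and the odd sum in
\eqref{eq:minus} is at least $46\sumodd p_-(X-1)p_-(X'-1)$.

\emph{The null vectors.} Replacing $C(\pi/2)$ by $c^-$ increases $B$ by at most
$2\sum\gp\sigma_{-1}(i)c^-_{\gamma'}$, summed over the decompositions with
$\gamma=23i\delta'$ and $i$ odd. Write $\delta'=(y^2,x^2,xy)$ with $x,y$
coprime and $y\ge0$. Then $\gp=n-n(\gamma')=23i\mu$, where
\[
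 \mu=\ip{\delta'}\beta=\ell x^2-2sxy+by^2\ge\tfrac12(\ell x^2+by^2).
\]
Suppose first that $n(\gamma')\ge1$, so that \eqref{eq:tangent} applies.
Relative to $c^-_\beta$, the terms with $\delta'=\delta$ contribute at most
\[
 46\ell\sum_{i\text{ odd}}\sigma_1(i)e^{-\xi\ell i}
 =23\sum_{d\text{ odd}}h(\ell d)\le23\sum_{d\text{ odd}}h(3d).
\]
For $\delta'\ne\delta$ we have $\mu\ge b\ge t$, and $\xi t>27$. These terms
contribute at most
\[
 47\sum_{\delta'}\mu e^{-\xi\mu}
 \le47\,t\,e^{-13}\sum_{x\in\Z,\ y\ge1}e^{-\xi(3x^2+ty^2)/4}<10^{-6}n .
\]
Finally suppose that $n(\gamma')\le0$. Then $n(\gamma')\ge-n$ by the proof of
Lemma \ref{lem:decomp}, so $i(\ell x^2+by^2)\le4n/23$. Since $\ell b\ge n$,
there are at most $n$ such terms. Each is at most $16n^3$, and
$16n^4<10^{-5}n\,c^-_\beta$.

The small errors total less than $10^{-4}n\,c^-_\beta$. Substituting all this
in \eqref{eq:minus} proves the lemma. \qed

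\end{document}
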